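\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\X}{\mathbb X}
\newcommand{\I}{\mathbb I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\RV}{\mathcal{RV}}
\newcommand{\Nn}{\bar{\bm N}_n}
\newcommand{\bs}{\bar{\bm s}}
\newcommand{\br}{\bar{\bm r}}
\newcommand{\dP}{\bm d_{\mathcal P}}
\newcommand{\dS}{\bm d_*}
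\newcommand{\be}{\bar\epsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Sample Path Large Deviations for Multivariate Heavy-Tailed Hawkes Processes: The Sharp Memory Threshold and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study sample path large deviations for multivariate Hawkes processes with regularly varying excitation rates. Blanchet, Laeven, Wang and Zwart proved a multiple big jump principle for these processes when the decay functions have sufficiently light tails. We find the sharp condition on the decay functions. It is always sufficient, and it is necessary for eventually monotone decay functions. For events of probability of order $n^{-c}$, excitation rates with smallest tail index $\alpha$, and decay functions of order $t^{-1-\theta}$, the threshold is $\theta=(1+c)/\alpha-1$, whereas $\theta>1+c$ was required before. For locally bounded events no condition is needed. For regularly varying decay functions we also obtain exact asymptotics for every $\theta>0$ and at every order, in which jumps compete with giant bursts followed by power-law aftershocks.
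\end{abstract}

\tableofcontents

\section{Introduction}

In seismology, finance and epidemiology, a single event can trigger a very large number of further events, and its influence can last for a long time. Hawkes processes with heavy-tailed excitation rates and slowly decaying kernels capture both features; the ETAS model of earthquakes \cite{Ogata} is a standard example. This paper determines how the two features interact in rare events. We work with the model of \cite{BLWZ} and write $[d]=\{1,\dots,d\}$.

\begin{definition}[Multivariate Hawkes Process]
The counting process $\bm N(t)=(N_i(t))_{i\in[d]}$ starts from $\bm 0$, and $N_i$ has conditional intensity
\[
c^{\bm N}_i+\sum_{j\in[d]}\int_{[0,t)}\tilde B_{i\leftarrow j}(s)f_{i\leftarrow j}(t-s)\,dN_j(s).
\]
The immigration rates $c_i^{\bm N}$ are positive, and the decay functions $f_{i\leftarrow j}\ge0$ are integrable. The excitation rates $\tilde B_{i\leftarrow j}(s)\geq0$ are copies of $\tilde B_{i\leftarrow j}$, independent across events and across pairs $(i,j)$.
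\end{definition}

Let $\Nn(t)=\bm N(nt)/n$. For regularly varying excitation rates, Blanchet, Laeven, Wang and Zwart \cite[Theorem 3.3]{BLWZ} obtained the exact asymptotics of $\P(\Nn\in A)$ for sets $A$ of paths that can only be reached through several big jumps. If the rate of decay is $\Lambda(n)\in\RV_{-c}$, their large deviations principle (LDP) requires
\begin{equation}\label{old}
\int_{x/\log x}^\infty f_{i\leftarrow j}(t)\,dt=o\big(\Lambda(x)/x\big)\qquad\text{for all }i,j.
\end{equation}
It builds on their analysis of cluster sizes \cite{BLWZ2} and on the multiple big jump principle for L\'evy processes \cite{RBZ}. Baeriswyl and Wintenberger \cite{BW}, extending \cite{DTW}, treat real-valued functionals of marked cluster processes under more general scalings, also under conditions on the waiting times. These works leave two questions open.
\begin{itemize}
\item \emph{How much memory does the principle tolerate?} Example~2 of \cite{BLWZ} shows that some condition is needed, but there is a wide gap between that example and \eqref{old}.
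\item \emph{What replaces the principle when it fails?} With a power-law decay function it fails for large $c$, and that example gives only a lower bound on the probability of one event.
\end{itemize}

Both \cite{BLWZ} and \cite{BW} move every cluster to the arrival time of its immigrant. This coupling is spoiled by a single delayed child that has many children of its own, although such a child merely produces a jump at another time. We avoid the coupling and proceed in three steps. First, we cut the population at its big excitation rates. Recursive pruning, and the tree-shaped limiting measures it produces, come from \cite{BLWZ2}. Our new ingredient is a threshold that depends on age, through a supersolution of the renewal equation. Second, we linearize the generating functional of each pruned piece. This combines the classical recursion of \cite{HO} (see \cite{SS} for its use in the ETAS model) with the truncated exponential moments of \cite{FN}. A single estimate gives both the concentration of each piece and the law of the cuts. Third, we read off the path from the forest formed by the cuts.

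To describe the results, suppose that every type can eventually excite every other. Let $G$ be the largest tail of the excitation rates, with index $-\alpha_*$, and let $F(n,2n]$ be the largest probability that a delay between parent and child falls in $(n,2n]$. Theorem~\ref{thm:sharp} shows that the LDP with rate $\Lambda$ holds if
\begin{equation}\label{introcond}
n\,G\big(n/F(n,2n]\big)=o\big(\Lambda(n)\big).
\end{equation}
For eventually monotone decay functions, it holds only if \eqref{introcond} does. For decay functions of order $t^{-1-\theta}$, the threshold is therefore $\theta=(1+c)/\alpha_*-1$. For instance, for two jumps in one dimension with $\alpha_*=2$, condition \eqref{old} asks for $\theta>3$, while the true threshold is $1/2$.

We highlight three further contributions.
(i) The lower bound, and the upper bound for locally bounded sets, hold for all integrable decay functions.
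(ii) For regularly varying decay functions, Theorem~\ref{thm:beyond} gives an LDP with explicit limiting measures for all $\theta>0$ and at all orders, in a topology that allows infinite jumps. Corollary~\ref{cor} deduces exact asymptotics for events of the type in \cite[Example 2]{BLWZ}.
(iii) Example~\ref{ex} shows that \eqref{introcond} is not necessary for some lacunary decay functions, so the converse does need a regularity condition. We do not determine the exact criterion for such functions.

Section~\ref{sec:prelim} introduces the assumptions and the limiting measures. Section~\ref{sec:main} states the main results and derives them from two propositions and a lemma. In the Appendix, Section~\ref{app:gf} develops the generating functional estimate, Sections~\ref{app:law} and~\ref{app:path} prove the propositions and the lemma, Section~\ref{app:nec} treats necessity and the examples, and Section~\ref{app:tree} lists the dependencies between the results.

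\section{Preliminaries}\label{sec:prelim}

We use the $L_1$ norm on $\R^d$. The interior and closure of $A$ are $A^\circ$ and $A^-$, and two sets are \emph{bounded away} from each other if their distance is positive. We write $\RV_\beta$ for the class of regularly varying functions of index $\beta$. Potter's bounds, Karamata's theorem and asymptotic inversion are used as in \cite[Section 1.5]{BGT}. The letter $C$ denotes constants that do not depend on $n$.

\subsection{Cluster Representation and Assumptions}

Let $\cE\ne\emptyset$ be the set of \emph{edges} $e=(i,j)$ with $\norm{f_{i\leftarrow j}}_1>0$, and write $i=i(e)$, $j=j(e)$. Let $F_e$ be the probability law with density $f_{i\leftarrow j}/\norm{f_{i\leftarrow j}}_1$, and put
\[
W_e=\tilde B_{i\leftarrow j}\norm{f_{i\leftarrow j}}_1,\qquad G_e(x)=\P(W_e>x),\qquad b_e=\E W_e,\qquad \bar F_e(x)=F_e(x,\infty).
\]
By the cluster representation \cite{HO}, $\bm N$ counts the following population. Immigrants of type $i$ arrive as a Poisson process of rate $c^{\bm N}_i$. An individual of type $j$ carries independent \emph{marks} $W_e$, one for each $e$ with $j(e)=j$. The mark $W_e$ generates offspring of type $i(e)$, whose delays form a Poisson process with intensity $W_eF_e$. Let $\mathbf M$ be the matrix with entries $b_{(i,j)}$, equal to zero outside $\cE$.

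\begin{assumption}[Sub-Criticality]\label{A1}
The spectral radius of $\mathbf M$ is less than $1$.
\end{assumption}

\begin{assumption}[Heavy Tails]\label{A2}
For each $e\in\cE$, $G_e\in\RV_{-\alpha_e}$ with $\alpha_e>1$.
\end{assumption}

These two assumptions are in force throughout. Put $G=\max_eG_e$, $\alpha_*=\min_e\alpha_e$, $\mathbf S=(\mathbf I-\mathbf M)^{-1}$ and $\bm\mu=\mathbf S\bm c^{\bm N}$. Let $\bs_e$ be column $i(e)$ of $\mathbf S$. A \emph{chain} is a sequence of edges $e_0,\dots,e_r$, $r\ge0$, with $j(e_{l+1})=i(e_l)$. We write $e\preceq e'$ if a chain leads from $e$ to $e'$. The descendants of a mark of size $W$ on the edge $e$, counted by type and by total delay, have mean measure $W\Psi_e$, where
\begin{equation}\label{Psi}
\Psi_e=\sum_{\text{chains }e=e_0,\dots,e_r}b_{e_1}\cdots b_{e_r}\,(F_{e_0}*\dots*F_{e_r})\,\bm 1_{i(e_r)}
\end{equation}
and $\bm 1_i$ is the $i$th unit vector. The measure $\Psi_e$ has no atoms and has total mass $\bs_e$. Likewise, $\E\bm N(t)$ has a density that increases to $\bm\mu$.

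The next assumption is used only for the results of Section~\ref{sec:beyond}.

\begin{assumption}[Power-Law Memory]\label{A3}
All entries of $\mathbf S$ are positive, $\bar F:=\sum_e\bar F_e\in\RV_{-\theta}$ with $\theta>0$, and $\bar F_e(x)/\bar F(x)\to q_e\geq0$ for each $e$.
\end{assumption}

Under Assumption~\ref{A3}, let $\mathbf Q$ be the matrix with entries $b_eq_e$, and define
\begin{equation}\label{omori}
z_n=n/\bar F(n),\qquad \br_e=q_e\bs_e+\mathbf S\mathbf Q\bs_e,\qquad \Omega_t(ds)=\theta(s-t)^{-\theta-1}\I\{s>t\}\,ds.
\end{equation}
All coordinates of $\br_e$ are positive. A mark of size $wz_n$ at time $nt$ will contribute approximately the aftershock measure $w\br_e\Omega_t$ to $\Nn$. Note that $\Omega_t$ has infinite mass immediately after $t$.

\subsection{Forests and Limiting Measures}

\begin{definition}[Forest]
A forest $\tau$ of size $|\tau|=m\geq0$ is a parent map $\pi:[m]\to\{0\}\cup[m]$ without cycles, in which every vertex $v\in[m]$ has three labels:
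\begin{itemize}[nosep]
\item an edge $e_v\in\cE$;
\item a scale, \emph{ordinary} or \emph{giant};
\item a timing, \emph{prompt} or \emph{late}, where the children of $0$ are late.
\end{itemize}
An \emph{episode} consists of a late vertex and all vertices that descend from it through prompt vertices only. The forest is \emph{homogeneous} if the scale is constant on each episode, and \emph{plain} if it has no giants.
\end{definition}

The \emph{configuration} of $\tau$ is $\sigma(\tau)=(\bm k,\bm l,g)$. Here $k_e$ and $l_e$ count the ordinary and the giant vertices with label $e$, and $g$ counts the episodes that contain a giant. A configuration is plain if $\bm l=\bm 0$, in which case $g=0$. The rate and the cost of a configuration are
\begin{align}
\lambda_\sigma(n)&=(n/z_n)^g\prod_{e}\big(nG_e(n)\big)^{k_e}\big(z_nG_e(z_n)\big)^{l_e},\label{rate}\\
c(\sigma)&=\theta g+\sum_e\big(k_e+(1+\theta)l_e\big)(\alpha_e-1),\notag
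\end{align}
so that $\lambda_\sigma\in\RV_{-c(\sigma)}$. Only finitely many configurations have cost below a given bound.

Give each vertex a time and a size, $y=(t_v,w_v)_{v\in[m]}\in(0,\infty)^{2m}$, and define the vector measure on $[0,\infty)$
\begin{equation}\label{zeta}
\zeta_\tau(y)=\bm\mu\,dt+\sum_{v\text{ ordinary}}w_v\bs_{e_v}\delta_{t_v}+\sum_{v\text{ giant}}w_v\br_{e_v}\Omega_{t_v}.
\end{equation}
We identify a locally finite measure with its distribution function. For homogeneous $\tau$, let
\[
\Gamma_\tau(dy)=\prod_{v\in[m]}\Theta_v(dt_v)\,\alpha_{e_v}w_v^{-\alpha_{e_v}-1}dw_v ,
\]
where, with $u=\pi(v)$, the kernel $\Theta_v(dt)$ is coordinate $j(e_v)$ of
\begin{equation}\label{Theta}
\begin{cases}
\bm\mu\,dt&\text{if }u=0,\\
w_u\bs_{e_u}\delta_{t_u}(dt)&\text{if $v$ is prompt},\\
w_u\br_{e_u}\Omega_{t_u}(dt)&\text{if $v$ is late and $u$ is giant},\\
\bm 0&\text{if $v$ is late and $u$ is ordinary}.
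\end{cases}
\end{equation}
The limiting measures are the finite sums
\[
\mathbf C_\sigma(\cdot)=\sum_{\tau\text{ homogeneous}:\ \sigma(\tau)=\sigma}\frac1{|\tau|!}\,\Gamma_\tau\big(\zeta_\tau\in\cdot\,\big).
\]
For plain forests and configurations, none of these definitions involves Assumption~\ref{A3}.

\section{Sample Path Large Deviations}\label{sec:main}

Section~\ref{sec:sharp} gives the sharp condition for the multiple big jump principle, Section~\ref{sec:beyond} goes past it, and Section~\ref{sec:proof} proves both results. Throughout, $\Sigma$ is a non-empty set of configurations with a common cost $c>0$, and $\Lambda=\sum_{\sigma\in\Sigma}\lambda_\sigma$. We are interested in the bounds
\begin{align}
\P(\Nn\in A)&\ge\sum_{\sigma\in\Sigma}\lambda_\sigma(n)\,\mathbf C_\sigma(A^\circ)-o(\Lambda(n)),\label{LB}\\
\P(\Nn\in A)&\le\sum_{\sigma\in\Sigma}\lambda_\sigma(n)\,\mathbf C_\sigma(A^-)+o(\Lambda(n)).\label{UB}
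\end{align}
If $\Sigma$ is a singleton, these are the usual bounds on the lower and upper limits of $\P(\Nn\in A)/\Lambda(n)$.

\subsection{The Sharp Condition on Decay Functions}\label{sec:sharp}

Let $\D^\uparrow$ be the set of c\`adl\`ag paths $[0,\infty)\to\R^d$ that vanish at $0$ and have non-decreasing coordinates. As in \cite{BLWZ}, we use the product $M_1$ metric
\[
\dP(\xi,\zeta)=\int_0^\infty e^{-t}\Big(1\wedge\max_{i\in[d]}\bm d_{M_1}^{[0,t]}(\xi_i,\zeta_i)\Big)dt .
\]
Here $\bm d_{M_1}^{[0,t]}$ is the infimum of the uniform distance between monotone parametrizations of the completed graphs over $[0,t]$; see \cite{Whitt}. Bounds on $\D^\uparrow$ imply the same bounds on $\D[0,\infty)$.

For a plain forest $\tau$, let
\[
U^\epsilon_\tau(y)=\Big\{\bm\mu\,dt+\sum_vw_v\bm s_v\delta_{t_v}:\ \bm s_v\in[0,\infty)^d,\ \norm{\bm s_v-\bs_{e_v}}\le\epsilon\Big\}.
\]
The set $\D^\epsilon_\sigma=\bigcup_yU^\epsilon_\tau(y)$ depends only on $\sigma=\sigma(\tau)$. We call a Borel set $A\subseteq\D^\uparrow$ \emph{separated} if, for some $\epsilon>0$, it is bounded away from $\D_\sigma^\epsilon$ for every plain $\sigma\notin\Sigma$ with $c(\sigma)\le c$.

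A delay law $F$ is \emph{regular} if
\begin{equation}\label{reg}
F(n,2n]=O\big(F(an,bn]\big)\qquad\text{for all }1/2<a<b<1.
\end{equation}
This holds if its density is eventually non-increasing, or if its tail is regularly varying with negative index.

\begin{theorem}\label{thm:sharp}
Let Assumptions~\ref{A1} and~\ref{A2} hold, and let $\Sigma$ consist of plain configurations. Consider the condition (with $G_e(\infty)=0$)
\begin{equation}\label{cond}
n\,G_e\big(n/F_{e'}(n,2n]\big)=o\big(\Lambda(n)\big).
\end{equation}
\begin{enumerate}[(a)]
\item For arbitrary decay functions and every separated $A$, we have $\mathbf C_\sigma(A^-)<\infty$ for $\sigma\in\Sigma$, and \eqref{LB} holds. If also $\sup_{\xi\in A}\norm{\xi(t)}<\infty$ for each $t$, then \eqref{UB} holds.
\item If \eqref{cond} holds for all $e\preceq e'$, then \eqref{UB} holds for every separated $A$.
\item If \eqref{UB} holds for every separated $A$, then \eqref{cond} holds for all $e\preceq e'$ such that $F_{e'}$ is regular.
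\end{enumerate}
In particular, for regular delay laws the LDP \eqref{LB}--\eqref{UB} holds for all separated sets if and only if \eqref{cond} holds for all $e\preceq e'$.
\end{theorem}

\begin{remark}[Interpretation of Condition \eqref{cond}]
A mark of size $n/F_{e'}(n,2n]$ is just large enough to have order $n$ descendants with delays of order $n$. Condition \eqref{cond} says that such a mark is rarer than the event under study. It is automatic when $\Lambda(n)\asymp nG(n)$. Under Assumption~\ref{A3}, the LDP holds if $\alpha_*(1+\theta)>1+c$ and fails if $\alpha_*(1+\theta)<1+c$. For $k$ jumps in dimension one, the threshold is $\theta=(k-1)(\alpha-1)/\alpha$.
\end{remark}

\begin{remark}[Comparison with \cite{BLWZ}]
There the $\alpha_e$ are distinct, and the LDP is indexed by $(k_i)_{i\in[d]}$. Let $\Sigma$ consist of the configuration that puts $k_i$ vertices on the heaviest edge with $i(e)=i$. Any other plain configuration of no greater cost has different counts per type, so its paths lie in the closure of the set excluded in \cite{BLWZ} (after halving $\epsilon$). Hence every set covered there is separated. The rates are asymptotically equal, and grouping vertices into episodes turns $\mathbf C_\sigma$, on those sets, into their sum over allocations. Finally, \eqref{old} implies \eqref{cond} by Markov's inequality.
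\end{remark}

\subsection{Large Deviations Beyond the Threshold}\label{sec:beyond}

A mark of order $z_n$ makes $\Nn$ jump by an amount that tends to infinity, while the later increments stay of order one. We therefore compare paths through their increments. Let $\X$ be the set of $d$-tuples of Borel measures on $[0,\infty)$, not necessarily locally finite, extended by zero to $\R$. Put
\[
\dS(\xi,\zeta)=\iint_{-1<s<t}e^{-t}\sum_{i\in[d]}\big|e^{-\xi_i(s,t]}-e^{-\zeta_i(s,t]}\big|\,ds\,dt,
\]
and identify elements at distance zero. Let $\X_\sigma$ be the set of measures \eqref{zeta} with $\sigma(\tau)=\sigma=(\bm k,\bm l,g)$ in which the giants occupy at most $g$ distinct times.

\begin{theorem}\label{thm:beyond}
Let Assumptions~\ref{A1}--\ref{A3} hold, and let $\Sigma$ be any non-empty set of configurations with a common cost $c>0$. Let $A$ be a Borel subset of $(\X,\dS)$ that is bounded away from $\X_\sigma$ for every $\sigma\notin\Sigma$ with $c(\sigma)\le c$. Then $\mathbf C_\sigma(A^-)<\infty$ for $\sigma\in\Sigma$, and both \eqref{LB} and \eqref{UB} hold.
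\end{theorem}

No relation between $\theta$ and $c$ is required. The next corollary shows the competition between the two mechanisms.

\begin{corollary}\label{cor}
Let $d=1$ and let Assumptions~\ref{A1}--\ref{A3} hold, with $\alpha=\alpha_*$ and $\bar s=1/(1-\E W)$. Let $k\ge2$, $x_1,\dots,x_k>0$, and $I_l=(a_l,a_l')$ with $0\le a_1<a_1'<a_2<\dots<a_k'$. Then
\begin{align*}
\P\big(\Nn(I_l)>\mu|I_l|+x_l\ \ \forall l\in[k]\big)\sim{}&\big(nG(n)\big)^k\prod_{l\in[k]}\frac{\mu|I_l|\bar s^{\alpha}}{x_l^{\alpha}}\\
&+nG(z_n)\,\mu\bar s^{2\alpha}\int_0^{a_1'}\min_{l\in[k]}\Big(\frac{\Omega_t(I_l)}{x_l}\Big)^{\alpha}dt .
\end{align*}
\end{corollary}

\subsection{Proof of Theorems~\ref{thm:sharp} and~\ref{thm:beyond}}\label{sec:proof}

We first describe the pruning. It uses constants $p\geq2$, $T,L>1$ and $\eta,\delta\in(0,1)$. It also uses positive sequences $\kappa_e=\kappa_e(n)$, which do not depend on $L,\eta,\delta$ and satisfy
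\begin{equation}\label{kappa}
\kappa_e\to0,\qquad n^p\kappa_e\to\infty,\qquad \int_0^{nT}(s/n)^pF_{e'}(ds)=O(\kappa_e)\quad\text{for all }e'\succeq e.
\end{equation}
In the setting of Theorem~\ref{thm:sharp}, we take $p>c+2$ and
\begin{equation}\label{kappa1}
\kappa_e=n^{1-p}+\sum_{e'\succeq e}\int_0^{nT}(s/n)^pF_{e'}(ds),
\end{equation}
which tends to zero by dominated convergence. In the setting of Theorem~\ref{thm:beyond}, we take $p>\theta+2$ and $\kappa_e=\bar F(n)$. Then \eqref{kappa} follows from Karamata's theorem, and $n/\kappa_e=z_n$.

Write $x=(e,t,W)$ for a mark of size $W$ on the edge $e$, carried by an individual born at time $t$. With a constant $K$ to be fixed in Appendix~\ref{app:gf}, define the weights
\[
H_e(a)=\Big(1+\frac{(a/n)^p}{K\kappa_e}\Big)\I\{a\le nT\},\qquad h_x(a)=1\wedge\frac{nH_e(a)}{W}.
\]
We also regard the immigrants as the offspring of a fictitious mark $x=0$ at time $0$, with $h_0=\I_{[0,nT]}$.

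The \emph{burst} of $x$ is built recursively, starting from the offspring of $x$. The \emph{age} of an individual is its birth time minus the time of $x$, and individuals of age greater than $nT$ are discarded. A mark $W'$ carried by a member of age $a$ is \emph{big} if
\[
W'h_x(a)>\delta n .
\]
A big mark is declared a \emph{child} of $x$, and its offspring start a burst of their own. The offspring of all other marks join the burst of $x$. By the branching property, given the burst of $x$ and its children, the families of those children are independent.

A big mark $(e,t,W)$ is giant if $W>\delta n/\kappa_e$, and ordinary otherwise. It is \emph{terminal} if $W>Ln/\kappa_e$. It is prompt if its parent is not $0$ and its age is at most $\eta n$, and late otherwise. Its parameters are $(t/n,W/n)$ if it is ordinary and $(t/n,W\kappa_e/n)$ if it is giant. Starting from $0$ and repeatedly adjoining the children of all non-terminal marks, we obtain a random forest $\cT_n$. The bursts are disjoint. Following ancestral lines shows that the bursts of $0$ and of the vertices of $\cT_n$ contain every individual born by time $nT$ and before the first terminal vertex.

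Let $Q_n^\tau(\cdot)$ be the expected number of label-preserving isomorphisms from $\tau$ onto $\cT_n$ whose parameter vector lies in the given set. For $\be\in(0,1)$, let $\mathcal K_\tau(\be)$ be the set of $y$ such that every $v$, with $u=\pi(v)$, satisfies:
\begin{enumerate}[label=(K\arabic*),nosep]
\item $t_v\le1/\be$ and $w_v\ge\be$;
\item $w_v\ge\be w_u$ if $v$ is prompt;
\item $w_u\le1/\be$ if $u$ is giant;
\item $t_v-t_u\ge\be$ if $v$ is late and $u$ is giant.
\end{enumerate}

The first proposition gives the law of the forest.

\begin{proposition}\label{prop:law}
Fix the pruning parameters.
\begin{enumerate}[(a)]
\item For each $m$, $\P(|\cT_n|\ge m)=O\big((nG(n))^m\big)$.
\item If $\tau$ is plain, the total mass of $Q^\tau_n$ is $O(\lambda_{\sigma(\tau)}(n))$. The same is true for every $\tau$ if $\kappa_e=\kappa$ does not depend on $e$ and we put $z_n=n/\kappa$ in \eqref{rate}.
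\item Let $\tau$ be plain, or homogeneous in the setting of Theorem~\ref{thm:beyond}. Then $Q_n^\tau/\lambda_{\sigma(\tau)}(n)$ converges weakly to the restriction of $\Gamma_\tau$ to a certain set. This set contains $\mathcal K_\tau(\be)$ if $T,L>1/\be$, $\eta<\be$ and $\delta$ is small enough.
\end{enumerate}
\end{proposition}

The second proposition shows that the forest determines the path. In the setting of Theorem~\ref{thm:sharp}, put $\bm d=\dP$. In the setting of Theorem~\ref{thm:beyond}, put $\bm d=\dS$ and redefine $U_\tau^\epsilon(y)=\{\zeta_\tau(y)\}$ for all $\tau$.

\begin{proposition}\label{prop:path}
Fix $m_0\geq1$ and $\epsilon,\beta>0$. Choose $T$ large enough, then $\eta$ small enough, then $L$ large enough, and then $\delta$ small enough. Outside an event of probability $O(n^{-\beta})$, the following hold whenever $\cT_n$ is isomorphic to a forest $\tau$ with $|\tau|<m_0$ and has parameters $y$.
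\begin{enumerate}[(a)]
\item If $\tau$ is plain, or in the setting of Theorem~\ref{thm:beyond}, then $\bm d(\Nn,U^\epsilon_\tau(y))\le\epsilon$.
\item If $\tau$ has a giant, then $\norm{\Nn(m_0T)}\ge\delta/(2\max_e\kappa_e)$.
\end{enumerate}
\end{proposition}

Lastly, a deterministic lemma shows that the cutoffs introduced by the pruning do not affect $A$.

\begin{lemma}\label{lem:geom}
Let $A$ be separated, or as in Theorem~\ref{thm:beyond}. Let $\tau$ be homogeneous with $\sigma(\tau)\in\Sigma$, and put
\[
Y^+_\tau(\epsilon)=\{y:\bm d(U^\epsilon_\tau(y),A)\le\epsilon\},\qquad Y^-_\tau(\epsilon)=\{y:\bm d(U^\epsilon_\tau(y),A^c)>\epsilon\}.
\]
The sets $Y_\tau^+(\epsilon)$ are closed and decrease to $\{\zeta_\tau\in A^-\}$ as $\epsilon\downarrow0$. The sets $Y^-_\tau(\epsilon)$ are open and increase to $\{\zeta_\tau\in A^\circ\}$. For all small $\be$, we have $Y^+_\tau(\be)\subseteq\mathcal K_\tau(\be)$ up to a $\Gamma_\tau$-null set, and $\Gamma_\tau(\mathcal K_\tau(\be))<\infty$.
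\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:sharp} and~\ref{thm:beyond}]
Part (c) of Theorem~\ref{thm:sharp} is proved in Appendix~\ref{app:nec}. We prove the other claims together.

Call a forest \emph{principal} if it is homogeneous and its configuration belongs to $\Sigma$. Choose $\be$ as in Lemma~\ref{lem:geom} for all of the finitely many principal forests. That lemma gives $\mathbf C_\sigma(A^-)<\infty$. Fix $m_0>c/(\alpha_*-1)$, $\beta>c$ and a small $\epsilon<\be$. Choose the pruning parameters, with $\eta\le\epsilon$, so that Propositions~\ref{prop:law}(c) and~\ref{prop:path} apply. The event $\{|\cT_n|\ge m_0\}$ and the exceptional event of Proposition~\ref{prop:path} have probability $o(\Lambda(n))$, and we discard them. In the setting of Theorem~\ref{thm:sharp}, we also set aside the event
\[
E_n=\{|\cT_n|<m_0\text{ and }\cT_n\text{ has a giant}\},
\]
so that only plain forests remain. In the other setting, let $E_n=\emptyset$.

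\emph{Forests that are not principal.} Those of cost greater than $c$ have probability $o(\Lambda(n))$ by Proposition~\ref{prop:law}(b). We claim that the others cannot produce $\Nn\in A$ if $\epsilon$ is small. In the setting of Theorem~\ref{thm:sharp}, $\Nn$ is within $\epsilon$ of $\D^\epsilon_{\sigma(\tau)}$, from which $A$ is bounded away. In the setting of Theorem~\ref{thm:beyond}, move every vertex to the time of the first vertex of its episode. By Lemma~\ref{lem:dstar}, this changes $\zeta_\tau(y)$ by at most $C\eta$, with $C$ depending only on $d$ and $m_0$. The result belongs to $\X_{\sigma(\tau)}$, which settles the case $\sigma(\tau)\notin\Sigma$. If $\tau$ is not homogeneous, an ordinary vertex now shares its time with a giant. Deleting it leaves the element of $\X$ unchanged and lowers the cost. This proves the claim.

\emph{Principal forests.} A forest with $m$ vertices has $m!$ enumerations. Hence, with sums over the principal forests,
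\begin{align*}
\P(\Nn\in A)&\ge\sum_\tau\frac{Q^\tau_n(Y^-_\tau(\epsilon))}{|\tau|!}-o(\Lambda(n)),\\
\P(\Nn\in A)&\le\sum_\tau\frac{Q^\tau_n(Y^+_\tau(\epsilon))}{|\tau|!}+\P(\Nn\in A,\ E_n)+o(\Lambda(n)).
\end{align*}
By Proposition~\ref{prop:law}(c), Lemma~\ref{lem:geom} and the Portmanteau theorem, we may replace $Q_n^\tau$ by $\lambda_{\sigma(\tau)}(n)\Gamma_\tau$ in both bounds. Letting $\epsilon\downarrow0$ proves \eqref{LB}. It also proves \eqref{UB}, provided that $\P(\Nn\in A,\ E_n)=o(\Lambda(n))$. This completes the proof of Theorem~\ref{thm:beyond}. If $A$ is locally bounded, the proviso follows from Proposition~\ref{prop:path}(b) and $\kappa_e\to0$. This proves Theorem~\ref{thm:sharp}(a).

\emph{Giants under condition \eqref{cond}.} The marks of an individual are independent of its birth time, and $\E\bm N(t)\le\bm\mu t$. Therefore
\[
\P(E_n)\le\norm{\bm\mu}m_0Tn\sum_eG_e(\delta n/\kappa_e).
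\]
Choose $\bar w_e\in\RV_{(c+1)/\alpha_e}$ with $G_e(\bar w_e(n))\sim\Lambda(n)/n$. For $x_n\to\infty$, we have $nG_e(x_n)=o(\Lambda(n))$ if and only if $x_n/\bar w_e(n)\to\infty$. Thus \eqref{cond} means that $F_{e'}(n,2n]=o(n/\bar w_e(n))$. The sequence $n^{p+1}/\bar w_e(n)$ is regularly varying with index greater than $1$, so
\[
n+\int_0^{nT}s^pF_{e'}(ds)\le n+1+\sum_{r\geq0:\,2^r\le nT}2^{(r+1)p}F_{e'}(2^r,2^{r+1}]=o\big(n^{p+1}/\bar w_e(n)\big).
\]
By \eqref{kappa1}, $\kappa_e=o(n/\bar w_e(n))$. Hence $\P(E_n)=o(\Lambda(n))$, which proves Theorem~\ref{thm:sharp}(b).
\end{proof}

\begin{thebibliography}{99}
\bibitem{BW} F.~Baeriswyl and O.~Wintenberger. Sample-path large deviations for functionals of Poisson cluster processes. arXiv:2504.17363, 2025.
\bibitem{BGT} N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1989.
\bibitem{BLWZ} J.~Blanchet, R.~J.~A. Laeven, X.~Wang, and B.~Zwart. Sample path large deviations for multivariate heavy-tailed Hawkes processes and related L\'evy processes. arXiv:2504.01119, 2025.
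\bibitem{BLWZ2} J.~Blanchet, R.~J.~A. Laeven, X.~Wang, and B.~Zwart. Tail asymptotics of cluster sizes in multivariate heavy-tailed Hawkes processes. arXiv:2503.01004, 2025.
\bibitem{DTW} C.~Dombry, C.~Tillier, and O.~Wintenberger. Hidden regular variation for point processes and the single/multiple large point heuristic. \emph{Ann. Appl. Probab.}, 32(1):191--234, 2022.
\bibitem{FN} D.~Kh. Fuk and S.~V. Nagaev. Probability inequalities for sums of independent random variables. \emph{Theory Probab. Appl.}, 16(4):643--660, 1971.
\bibitem{HO} A.~G. Hawkes and D.~Oakes. A cluster process representation of a self-exciting process. \emph{J. Appl. Probab.}, 11(3):493--503, 1974.
\bibitem{Ogata} Y.~Ogata. Statistical models for earthquake occurrences and residual analysis for point processes. \emph{J. Amer. Statist. Assoc.}, 83(401):9--27, 1988.
\bibitem{RBZ} C.-H. Rhee, J.~Blanchet, and B.~Zwart. Sample path large deviations for L\'evy processes and random walks with regularly varying increments. \emph{Ann. Probab.}, 47(6):3551--3605, 2019.
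\bibitem{SS} A.~Saichev and D.~Sornette. Power law distribution of seismic rates: theory and data analysis. \emph{Eur. Phys. J. B}, 49:377--401, 2006.
\bibitem{Whitt} W.~Whitt. \emph{Stochastic-Process Limits}. Springer, 2002.
\end{thebibliography}

\appendix

\section{Generating Functionals of Bursts}\label{app:gf}

We first show that the mean operator is a contraction in a norm adapted to each burst. For a function $g$ of type and age, put
\[
\mathcal Mg(j,a)=\sum_{e:\,j(e)=j}b_e\int g(i(e),a+s)\,F_e(ds).
\]
Let $\omega_j\ge1$ be the sum of column $j$ of $\mathbf S$, so that $\sum_i\omega_i\mathbf M_{ij}=\omega_j-1$. Fix $\gamma>0$ such that $\varrho:=(1+\gamma)(1-1/\max_j\omega_j)<1$. There is a constant $C_\gamma$ with $(a+s)^p\le(1+\gamma)a^p+C_\gamma s^p$. By \eqref{kappa}, we can fix $K$ such that $C_\gamma\int_0^{nT}(s/n)^pF_{e'}(ds)\le\gamma K\kappa_e$ for all $e'\succeq e$. Then
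\begin{equation}\label{super}
\int H_e(a+s)\,F_{e'}(ds)\le(1+\gamma)H_e(a),\qquad a\ge0,\ e'\succeq e.
\end{equation}
The same inequality holds for $h_0$ and all $e'$. Taking a minimum, it also holds for $h_x$ when $x=(e,t,W)$ and $e'\succeq e$.

For $g$ vanishing at ages greater than $nT$, let $\norm g_x=\sup|g(j,a)|/(\omega_jh_x(a))$. The supremum is over $a\le nT$ and over the types that can occur among the descendants of $x$. Let $\rho_x$ be the intensity of the offspring of $x$ on the space of types and ages. Since $H_e(0)=1$, we obtain, uniformly in $x$,
\begin{equation}\label{contr}
\norm{\mathcal Mg}_x\le\varrho\norm g_x,\qquad\Big|\int g\,d\rho_x\Big|\le Cn\norm g_x .
\end{equation}
Let $\mathcal N_x$ be the point measure of the types and ages in the burst of $x$. Let $\Psi_x$ be the mean measure of all descendants of $x$, so that $\Psi_x=W\Psi_e$ or $\Psi_0=\E\bm N$. Then $\int g\,d\Psi_x=\sum_{r\ge0}\int\mathcal M^rg\,d\rho_x$, which is at most $Cn\norm g_x$ in absolute value. The same argument with $H_e$ in place of $h_x$ gives $\norm{\int H_e\,d\Psi_e}\le C$, and hence
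\begin{equation}\label{latemean}
\norm{\Psi_e(\eta n,Tn]}\le CK\eta^{-p}\kappa_e .
\end{equation}

For a complex function $\psi$ of marks, and for $x$ with time $t$, put
\[
\hat\psi(j,a)=\sum_{e:\,j(e)=j}\E\big[\psi(e,t+a,W_e);\,W_eh_x(a)>\delta n\big],\qquad \mathcal I_x(\psi)=\int\hat\psi\,d\Psi_x .
\]
We allow $\psi$ to depend on $n$ and $x$. We call it \emph{tame} if $\norm{\widehat{|\psi|}}_x\le C/n$ uniformly in $n$ and $x$. In that case $\mathcal I_x(|\psi|)=O(1)$.

\begin{lemma}\label{lem:gf}
The following hold uniformly in $x$.
\begin{enumerate}[(a)]
\item Let $\Delta,\beta>0$. For all small $\delta$, uniformly over real $g$ with $\norm g_x\le1$,
\[
\P\Big(\Big|\int g\,d(\mathcal N_x-\Psi_x)\Big|>\Delta n\Big)=O(n^{-\beta}).
\]
\item For every $\delta$ and all tame $\psi_1,\dots,\psi_m$,
\[
\E\sum_{x_1,\dots,x_m}\prod_{l\in[m]}\psi_l(x_l)=\prod_{l\in[m]}\mathcal I_x(\psi_l)+o(1),
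\]
where the sum is over the $m$-tuples of distinct children of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We study the functional $\exp(\lambda\int g\,d\mathcal N_x)\prod_{x'}(1+\psi(x'))$, where $x'$ runs over the children of $x$. In case (a), we take $\psi=0$ and $\lambda=R\log n/n$ with $R=(\beta+1)/\Delta$. In case (b), we take $g=0$, a tame $\psi$, and $\lambda=R/n$ with $R$ the constant of tameness. In both cases $\phi=\lambda g+\hat\psi$ satisfies $\norm\phi_x\le\lambda$.

Let $1+\varphi_r(j,a)$ be the expectation of the functional over the first $r$ generations of the pruned family of one individual of type $j$ and age $a$, starting with that individual. Then $\varphi_0=0$, and $\varphi_r=0$ for $a>nT$. Write $h=h_x(a)$ and $Y_e=\int\varphi_r(i(e),a+s)F_e(ds)$. The Poisson formula and the independence of the marks give
\[
1+\varphi_{r+1}(j,a)=e^{\lambda g(j,a)}\prod_{e:\,j(e)=j}\Big(1+\E\big[e^{W_eY_e}-1;\,W_eh\le\delta n\big]+\E\big[\psi;\,W_eh>\delta n\big]\Big).
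\]
Suppose that $\norm{\varphi_r}_x\le2\lambda/(1-\varrho)$. Then $|Y_e|\le C\lambda h$, and so $|W_eY_e|\le C\lambda\delta n$ on $\{W_eh\le\delta n\}$, with $C$ independent of $\delta$. Fix $\tilde\alpha\in(1,2\wedge\alpha_*)$. The inequality $|e^z-1-z|\le|z|^{\tilde\alpha}e^{|z|}$ yields
\[
\Big|\E\big[e^{W_eY_e}-1;\,W_eh\le\delta n\big]-b_eY_e\Big|\le C\lambda h\Big(\lambda^{\tilde\alpha-1}e^{C\lambda\delta n}+\E[W_e;\,W_e>\delta n]\Big).
\]
The last bracket tends to zero in case (b), and also in case (a) if $CR\delta<\tilde\alpha-1$. Each factor in the recursion is $1+O(\lambda h)$, so the cross terms are $O(\lambda^2h)$. Therefore
\[
\norm{\varphi_{r+1}-\phi-\mathcal M\varphi_r}_x\le\epsilon_n\lambda ,
\]
where $\epsilon_n\to0$ does not depend on $r$, $x$, $g$ or $\psi$. Once $\epsilon_n\le1$, the assumed bound passes to $\varphi_{r+1}$ by \eqref{contr}, so it holds for all $r$. Iterating gives $\norm{\varphi_r-\sum_{l<r}\mathcal M^l\phi}_x\le\epsilon_n\lambda/(1-\varrho)$.

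The functional over the first $r$ generations of the whole burst has expectation $\exp\int\varphi_r\,d\rho_x$, and \eqref{contr} shows that
\[
\limsup_{r\to\infty}\Big|\int\varphi_r\,d\rho_x-\int\phi\,d\Psi_x\Big|=o(\lambda n).
\]
The burst is almost surely finite. In case (a), Fatou's lemma and Chernoff's bound, applied to $\pm g$, bound the probability by $2n^{-R\Delta+o(1)}$. This proves (a).

In case (b), Fatou's lemma applied with $|\psi|$ shows that $\prod_{x'}(1+|\psi(x')|)$ is integrable. Dominated convergence then gives $\E\prod_{x'}(1+\psi(x'))=\exp\mathcal I_x(\psi)+o(1)$. Take $\psi=\sum_lu_l\psi_l$ with complex $|u_l|=1$, multiply by $\bar u_1\cdots\bar u_m$, and average over the torus. This extracts the coefficient of $u_1\cdots u_m$ on both sides and proves (b).
\end{proof}

We also need the tail of the mean response. The argument is the usual one for compound geometric sums.

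\begin{lemma}\label{lem:tail}
Under Assumption~\ref{A3}, $\Psi_e(s,\infty)/\bar F(s)\to\br_e$ as $s\to\infty$.
\end{lemma}

\begin{proof}
For a fixed chain, the tail of $F_{e_0}*\dots*F_{e_r}$ divided by $\bar F(s)$ tends to $q_{e_0}+\dots+q_{e_r}$. By Potter's bounds, that tail is at most $(r+1)\bar F(s/(r+1))\le C(r+1)^{\theta+2}\bar F(s)$. Since $\mathbf M^r$ decays geometrically, we may pass to the limit term by term in \eqref{Psi}. The terms containing $q_{e_0}$ sum to $q_e\bs_e$, and the others sum to $\mathbf S\mathbf Q\bs_e$.
\end{proof}

\section{Proof of Proposition~\ref{prop:law}}\label{app:law}

An \emph{embedding} of $\tau$ is an injection into $\cT_n$ that fixes $0$ and preserves parents. Attach to each vertex $v$ a function $\psi_v(x,x')$ that is tame in $x'$ for the relevant non-terminal parent marks $x$. Starting from the leaves, define
\[
V_u(x)=\prod_{v:\,\pi(v)=u}\mathcal I_x\big(\psi_v(x,\cdot)V_v\big),
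\]
where $\mathcal I_x$ is replaced by zero if $x$ is terminal. By induction, the $V_u$ are uniformly bounded, so the functions $\psi_vV_v$ are tame. The branching property and Lemma~\ref{lem:gf}(b), applied from the leaves to the root, give
\begin{equation}\label{tree}
\E\sum_{\text{embeddings }(x_v)}\ \prod_v\psi_v(x_{\pi(v)},x_v)=V_0(0)+o(1)=O(1).
\end{equation}

\paragraph{Proof of (a).}
Since $\alpha_e>1$, Potter's bounds give $G_e(\delta n/h)\le ChG_e(n)$ for $0<h\le1$. Hence $\I\{x'\text{ has edge }e\}/(nG_e(n))$ is tame. A forest with at least $m$ vertices contains an embedded forest of size $m$, so \eqref{tree} proves (a).

\paragraph{Proof of (b).}
Let $Z_v=n$ if $v$ is ordinary and $Z_v=z_n$ if $v$ is giant. Start with
\[
\psi_v=\I\{x'\text{ has the labels of }v\}\big/\big(Z_vG_{e_v}(Z_v)\big).
\]
For ordinary $v$, this is tame by the previous paragraph. For giant $v$, it is tame because $G_e(\delta(z_n\vee n/h))\le CG_e(z_n)z_nh/n$.

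It remains to gain a factor $z_n/n$ for each episode with a giant. In such an episode, choose a path $v_1,\dots,v_r$ from the late vertex to a giant, with $v_1,\dots,v_{r-1}$ ordinary. Put $\chi_0=n$ and $\chi_r=z_n$. For $0<l<r$, let $\chi_l$ be the unscaled size of the mark $x_{v_l}$. Multiply $\psi_{v_l}$ by $\chi_l/\chi_{l-1}$. These factors have product $z_n/n$, and we check that they preserve tameness.

First, $\E[\psi_{v_l}\chi_l;\,\text{big}]=O(1)$ at each age. For $l<r$ this is Karamata's theorem, and for $l=r$ it follows from $G_e(\delta z_n)=O(G_e(z_n))$. Second, $1/\chi_{l-1}\le Ch_x(a)/n$ at all relevant ages, where $x$ is the parent mark. For $l>1$, this holds because $x$ has size $W=\chi_{l-1}>\delta n$, so that $h_x\ge1\wedge(n/W)\ge\delta n/W$. For $l=1$, either $x=0$ and $h_x=1$, or $x$ is not terminal and $a>\eta n$, so that $h_x(a)\ge1\wedge(\eta^p/(KL))$.

Thus the modified functions are tame. Their product equals $1/\lambda_{\sigma(\tau)}(n)$ on label-preserving embeddings, and \eqref{tree} proves (b).

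\paragraph{Proof of (c).}
An embedding that is not onto can be extended by one leaf. Attaching to that leaf the function from (a), we see that the expected number of label-preserving embeddings that are not onto is $O(\lambda_{\sigma(\tau)}(n)\,nG(n))$. We may therefore count embeddings in place of isomorphisms.

Multiply each function $\psi_v$ from (b) by a bounded continuous function of $(t_v,w_v)$. Such products include the complex exponentials, so they determine weak convergence. By \eqref{tree}, it suffices to compute the limit of $V_0(0)$.

Fix $v$ with parent $u$, and let $x$ be a non-terminal parent mark whose parameters converge to $(t_u,w_u)$. Since $\tau$ is homogeneous, the path in (b) consists of the late giant alone. So $\mathcal I_x(\psi_v\,\cdot)$ is a product of two measures on age and size.
\begin{itemize}[nosep]
\item The age measure is coordinate $j(e_v)$ of $\Psi_x/n$ if $v$ is late, and of $\Psi_x/Z_v$ if $v$ is prompt. It is restricted to the ages that the label allows.
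\item The size measure is $\P(W_{e_v}/Z_v\in dw)/G_{e_v}(Z_v)$. It converges weakly on $(\delta,\infty)$ to $\alpha_{e_v}w^{-\alpha_{e_v}-1}dw$.
\end{itemize}
The product is restricted to $w>\delta\big(1\vee n/(Z_vh_x(a))\big)$. For ordinary $v$ it is also restricted to $w\le\delta/\kappa_{e_v}$, and this restriction disappears in the limit. There are four cases.
\begin{enumerate}[(i)]
\item Let $u=0$. The measure of $t_v=a/n$ converges to $\mu_{j(e_v)}dt$ on $(0,T]$, and the restriction is $w_v>\delta$.
\item Let $v$ be prompt. The age measure converges in total variation to a coordinate of the finite measure $w_u\Psi_{e_u}$. For fixed $a$, we have $t_v\to t_u$, and $H_{e_u}(a)\to1$ because $n^p\kappa_{e_u}\to\infty$. By dominated convergence, the limit is given by the second line of \eqref{Theta}, with the restriction $w_v>\delta(1\vee w_u)$.
\item Let $v$ be late and $u$ giant. By Lemma~\ref{lem:tail}, the time measure converges weakly to the third line of \eqref{Theta}, restricted to $\eta<t_v-t_u\le T$. The threshold for $w_v$ converges uniformly. Its limit is $\delta$ if $v$ is giant, and $\delta\big(1\vee Kw_u(t_v-t_u)^{-p}\big)$ if $v$ is ordinary.
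\item Let $v$ be late and $u$ ordinary. The total mass tends to zero by \eqref{latemean}.
\end{enumerate}
In addition, a giant parent must satisfy $w_u\le L$, and the boundary $w_u=L$ is null in the limit.

Thus the kernels converge weakly along convergent sequences of parent parameters, off a null set, and their masses are uniformly bounded. We apply the extended continuous mapping theorem from the leaves to the root. It shows that each $V_u$ converges along such sequences, and that $V_0(0)$ converges to the integral against $\Gamma_\tau$ under the listed restrictions. All of them hold on $\mathcal K_\tau(\be)$ if $T,L>1/\be$, $\eta<\be$ and $\delta(1\vee K\be^{-p-1})<\be$. \qed

\section{Proofs of Proposition~\ref{prop:path} and Lemma~\ref{lem:geom}}\label{app:path}

We begin with elementary properties of the two metrics.

\begin{lemma}\label{lem:M1}
Let $\zeta(t)=\bm\mu t+\sum_{v\in[m]}\bm x_v\I\{t\ge t_v\}$ with $\bm x_v\in[0,\infty)^d$ and $t_v>0$, and put $\zeta(t)=\bm 0$ for $t<0$. Suppose that $\xi\in\D^\uparrow$ satisfies $\zeta_i(t-\eta)-\Delta\le\xi_i(t)\le\zeta_i(t)+\Delta$ for all $i$ and all $t\le T$. Then
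\[
\dP(\xi,\zeta)\le e^{-T}+(m+1+\norm{\bm\mu})\eta+2\Delta .
\]
\end{lemma}

\begin{proof}
Fix $i$, and fix $t\le T$ outside $\bigcup_v[t_v,t_v+\eta]$. Parametrize both completed graphs over $[0,t]$ by the sum of time and height. Let $(s,z)$ and $(s',z')$ be points of the graphs of $\xi_i$ and $\zeta_i$ with $s+z=s'+z'$. If $s>s'+\eta$, then $z\ge z'-\Delta$. If $s<s'$, then $z\le z'+\Delta$. Hence $|s-s'|=|z-z'|\le\eta\vee\Delta$. When one graph is exhausted, the remaining length of the other is $|\xi_i(t)-\zeta_i(t)|\le\Delta+\mu_i\eta$. The excluded values of $t$ contribute at most $e^{-T}+m\eta$.
\end{proof}

\begin{lemma}\label{lem:dstar}
There is a constant $C$, depending only on $d$, with the following properties.
\begin{enumerate}[(a),nosep]
\item Translating one summand of an element of $\X$ by $\eta$ moves that element by at most $C\eta$ under $\dS$.
\item If $x,y\geq0$ and $|x-y|\le\Delta(1+y)$ with $\Delta\le1/2$, then $|e^{-x}-e^{-y}|\le C\Delta$.
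\end{enumerate}
\end{lemma}

\begin{proof}
Adding the same measure to both arguments does not increase $\dS$, so in (a) we may consider the summand $\xi$ alone. The function $e^{-\xi_i(s,t]}$ takes values in $[0,1]$ and is monotone in each variable. Shifting one variable by $\eta$ therefore changes it by at most $\eta$ in the $L^1$ norm of that variable. Integrating over the other variable against the weight gives (a). For (b), note that $|e^{-x}-e^{-y}|\le\Delta(1+y)e^{(1-y)/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
Let $\xi_x(\cdot)=\mathcal N_x(n\,\cdot)/n$, viewed as a vector measure of scaled ages. Fix $T,\eta,L$ and then a small $\Delta>0$. We claim that for small $\delta$, with probability $1-O(n^{-\beta})$ uniformly in $x=(e,t,W)$,
\begin{align}
\sup_{s\le T}\norm{\xi_0[0,s]-\bm\mu s}&\le\Delta,\label{E0}\\
\norm{\xi_x[0,\eta]-(W/n)\bs_e}&\le\Delta(1\vee W/n),\label{E1}\\
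\sup_{\eta\le s\le T}\norm{\xi_x(\eta,s]-(W/n)\Psi_e(\eta n,sn]}&\le\Delta(1\vee W\kappa_e/n).\label{E2}
\end{align}
Indeed, if $0\le g\le h_x$, then $g\,d\Psi_x$ has no atoms and has mass $O(n)$. Using a bounded number of its quantiles and monotonicity, Lemma~\ref{lem:gf}(a) holds simultaneously for all the functions $g\I\{a\le sn\}$. Apply this to each type, with a tolerance much smaller than $\Delta$, and with $g$ equal on $[0,nT]$ to
\[
1,\qquad 1\wedge\frac nW,\qquad\Big(1\wedge\frac{n\eta^p}{KW\kappa_e}\Big)\I\{a>\eta n\},
\]
respectively. The claim follows, since $\E\bm N(ns)/n\to\bm\mu s$ uniformly on $[0,T]$ and $\Psi_e[0,\eta n]\to\bs_e$.

Reveal the bursts one at a time. Outside an event of probability $O(n^{-\beta})$, the estimates hold for the first $m_0$ of them. They then hold for all the bursts of $\cT_n$ when $|\cT_n|<m_0$. We work on this event, with $n$ large. Part (b) follows from \eqref{E1}, because $\norm{\bs_e}\ge1$ and $t_v\le(m_0-1)T$ for all $v$. For part (a), note that \eqref{latemean} and \eqref{E2} give, for small $\delta$,
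\begin{equation}\label{E3}
\norm{\xi_v(\eta,T]}\le2\Delta\qquad\text{if $v$ is ordinary.}
\end{equation}

\emph{The setting of Theorem~\ref{thm:sharp}.} Let $\tau$ be plain. On $[0,T]$, $\Nn$ is the sum of the bursts. By \eqref{E0} and \eqref{E3}, Lemma~\ref{lem:M1} applies with $\bm x_v=\xi_v[0,\eta]$ and with $2m_0\Delta$ in place of $\Delta$. If $w_v\ge1$, then $\norm{\bm x_v/w_v-\bs_{e_v}}\le\Delta$ by \eqref{E1}. If $w_v<1$, we replace $\bm x_v$ by $w_v\bs_{e_v}$, which moves the path by at most $\Delta$. Hence $\dP(\Nn,U^\Delta_\tau(y))\le e^{-T}+C(\eta+\Delta)$, where $C$ depends only on $m_0$ and $\bm\mu$. This proves the claim in this setting.

\emph{The setting of Theorem~\ref{thm:beyond}.} By Lemma~\ref{lem:tail} and \eqref{E2},
\begin{equation}\label{E4}
\sup_{\eta\le s\le T}\norm{\xi_v(\eta,s]-w_v\br_{e_v}\Omega_0(\eta,s]}\le2\Delta(1\vee w_v)\qquad\text{if $v$ is giant.}
\end{equation}
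Write $\zeta=\zeta_\tau(y)$. Consider the pairs $(s,t)$ with $s+\eta\le t\le T$ and $s,t\notin\bigcup_v[t_v,t_v+\eta]$. The other pairs contribute at most $C(Te^{-T}+\eta)$ to $\dS(\Nn,\zeta)$. For the pairs under consideration there are three cases.
\begin{enumerate}[(i)]
\item A giant has its time in $(s,t]$. Then all coordinates of $\zeta(s,t]$ are infinite. By \eqref{E1}, those of $\Nn(s,t]$ are at least a positive multiple of $\delta/\bar F(n)$, which tends to infinity.
\item A terminal vertex has its time before $s$. All coordinates of $\br_{e_v}\Omega_{t_v}(s,t]$ exceed a positive constant $c_0$ that depends on $\eta$ and $T$. By \eqref{E4}, all coordinates of $\zeta(s,t]$ and of $\Nn(s,t]$ exceed $Lc_0/2$ if $\Delta$ is small.
\item Neither of these occurs. Then $\Nn(s,t]$ is the sum of the contributions of the bursts. All coordinates of the $\bs_e$ are positive, so \eqref{E0}, \eqref{E1}, \eqref{E3} and \eqref{E4} give
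\[
|\bar N_{n,i}(s,t]-\zeta_i(s,t]|\le C\Delta L\big(1+\zeta_i(s,t]\big).
\]
\end{enumerate}
With Lemma~\ref{lem:dstar}(b), we obtain $\dS(\Nn,\zeta)\le C(Te^{-T}+\eta+e^{-Lc_0/2}+\Delta L)+o(1)$. Here $C$ depends only on $m_0$ and the model. The bound is less than $\epsilon$ when the parameters are chosen in the stated order.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:geom}]
By Lemmas~\ref{lem:M1} and~\ref{lem:dstar}, the set $U^\epsilon_\tau(y)$ depends continuously on $y$ in the Hausdorff distance. (For $\dP$, compare two nearby paths with the path that uses the earlier of each pair of jump times.) It shrinks to $\{\zeta_\tau(y)\}$ as $\epsilon\downarrow0$. This gives the topological claims.

To bound $\Gamma_\tau(\mathcal K_\tau(\be))$, integrate from the leaves to the root. A child of $0$ contributes a bounded factor by (K1). A prompt vertex contributes at most $Cw_u(1\vee w_u)^{-\alpha_{e_v}}\le C$ by (K1) and (K2). A late child of a giant contributes a bounded factor by (K1), (K3) and (K4).

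For $\Gamma_\tau$-almost every $y$, times are constant on episodes and do not decrease from parent to child. Suppose that such a $y$ lies outside $\mathcal K_\tau(\be)$. We show that every element of $U^{\be}_\tau(y)$ is within $o(1)$ of $\D^{C\be}_\sigma$, respectively $\X_\sigma$, for some $\sigma$ with $c(\sigma)<c$. Here $o(1)$ refers to $\be\downarrow0$ and is uniform in $y$. Since $A$ is bounded away from those sets, it follows that $y\notin Y_\tau^+(\be)$.

The cost decreases if we delete a vertex, make a giant ordinary, or merge the times of two giant episodes. We use one of these operations in each case.
\begin{itemize}
\item \emph{(K1) fails.} If $t_v>1/\be$, or if $v$ is ordinary and $w_v<\be$, delete $v$. If $v$ is giant and $w_v<\be$, replace it by a very large ordinary vertex at the same time. Both measures are close under $\dS$ to an infinite atom at $t_v$, by dominated convergence. This is uniform in $t_v$, because translating by $t_v$ multiplies the integral over $\{s>t_v\}$ by $e^{-t_v}$.
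\item \emph{(K2) fails.} Under $\dP$, absorb the jump of $v$ into that of $u$, which changes $\bm s_u$ by at most $C\be$. Under $\dS$, delete $v$. Its term in \eqref{zeta} is at most $C\be$ times that of $u$ in each coordinate, so Lemma~\ref{lem:dstar}(b) applies.
\item \emph{(K3) fails.} Delete $v$. This affects only intervals that end after $t_u$. They have mass at least $\br_{e_u}\Omega_{t_u}(s,t]/\be$ both before and after the deletion, and dominated convergence applies as in the first case.
\item \emph{(K4) fails.} Move the episode of $v$ to the time $t_u$, using Lemma~\ref{lem:dstar}(a). If $v$ is giant, two giant episodes merge. If $v$ is ordinary, it can now be deleted without changing the element of $\X$. \qedhere
\end{itemize}
\end{proof}

\section{Necessity of the Tail Condition and Examples}\label{app:nec}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
We extend the construction of \cite[Example 2]{BLWZ}. Fix an integer $m_0>c/(\alpha_*-1)$ and disjoint intervals $[a_l,a_l']\subset(1/2,1)$, $l\in[m_0]$. Let
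\[
A=\big\{\xi\in\D^\uparrow:\ \norm{\xi(a_l')-\xi(a_l)}\ge\norm{\bm\mu}+1\text{ for all }l\in[m_0]\big\}.
\]
Choose $\eta<1/(2d)$ such that $2\eta<a_l'-a_l$ and the intervals $[a_l-2\eta,a_l'+2\eta]$ are disjoint. A path $\zeta\in\D^\epsilon_\sigma$ with $c(\sigma)\le c$ has fewer than $m_0$ jumps, so it is linear on one of these larger intervals. If $\max_i\bm d_{M_1}^{[0,t]}(\xi_i,\zeta_i)<\eta$ for some $t\ge2$, then for that interval
\[
\norm{\xi(a_l')-\xi(a_l)}\le\norm{\bm\mu}(a_l'-a_l+2\eta)+2d\eta<\norm{\bm\mu}+1 .
\]
Hence $A$ is bounded away from $\D_\sigma^\epsilon$ for every plain $\sigma$ with $c(\sigma)\le c$, including those in $\Sigma$. So $A$ is separated, and \eqref{UB} gives $\P(\Nn\in A)=o(\Lambda(n))$.

Now take a chain $e=e_0,\dots,e_r=e'$ with $F_{e'}$ regular. Put $x_n=n/F_{e'}(n,2n]\ge n$. We need only consider those $n$ for which $x_n$ is finite. For fixed $R$, the probability that some immigrant of type $j(e)$ arrives in $[0,\eta n]$ with $W_e>Rx_n$ is asymptotic to a positive multiple of $nG_e(x_n)$. Condition on the first such immigrant.

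From each offspring of its mark, follow the chain by choosing an offspring uniformly at each step. Independently for different starting points, the line can be completed with a fixed probability $p_0>0$. Given that it can, its delays are independent with laws $F_{e_0},\dots,F_{e_r}$. The sum of all delays but the last is at most $\eta n$ with probability tending to one. So the number of lines that end in $(na_l,na_l']$ is Poisson, with mean at least
\[
\tfrac12p_0Rx_n\,F_{e'}\big(na_l,n(a_l'-2\eta)\big]\ge Rn/C
\]
by \eqref{reg}. For large $R$, the conditional probability of $\{\Nn\in A\}$ therefore tends to one. Hence $nG_e(x_n)=O(\P(\Nn\in A))=o(\Lambda(n))$.
\end{proof}

\begin{example}\label{ex}
Regularity cannot be removed from Theorem~\ref{thm:sharp}(c). The reason is that, for a lacunary delay law, the aftershocks of a giant can look like one more jump.

Let $d=1$, $\E W<1$ and $G(x)\sim Cx^{-2}$. Let $\Sigma$ consist of the configuration with three ordinary vertices, so that $\Lambda(n)\asymp n^{-3}$. Put $n_l=2^{2^l}$ for $l\ge1$. Let $F$ spread mass $1/n_l$ uniformly over $(n_l,n_l+1)$, and the remaining mass over $(0,1)$. Condition \eqref{cond} fails along $n=n_l$. We show that \eqref{UB} nevertheless holds for every separated $A$.

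Run the proof in Section~\ref{sec:proof} with $p=3$ and $\kappa=1/n$, which satisfy \eqref{kappa}. Only the term $\P(\Nn\in A,\ E_n)$ needs attention. By Proposition~\ref{prop:law}(b) with $z_n=n^2$, forests with a giant and at least one other vertex contribute $O(n^{-4})$. A forest consisting of one terminal vertex has probability at most $\mu TnG(Ln^2)$. This is at most $\epsilon\Lambda(n)$ if $L$ is large.

There remains a single giant of size $W\le Ln^2$. Let $n_l$ be the largest term not exceeding $nT$. Delays that are at most $nT$ and lie outside $(n_l,n_l+1)$ are at most $\sqrt{nT}+1$. Put $J=(\eta n,Tn]\setminus[n_l,n_l+\eta n]$. If $n_l\le n^{2/3}$, a sum of delays in $J$ has at least $n^{1/3}/C$ terms. Otherwise it has at least $n^{1/2}/C$ terms, or two terms in $(n_l,n_l+1)$. By \eqref{Psi}, $\Psi_e(J)=O(n^{-4/3})$, and so $(W/n)\Psi_e(J)\to0$.

By \eqref{E2}, the scaled burst has mass at most $C\Delta L$ outside two intervals of length $\eta$. By \eqref{E0} and Lemma~\ref{lem:M1}, $\Nn$ is then within $\epsilon$ of a path with slope $\mu$ and at most two jumps, so $\Nn\notin A$. Thus $\P(\Nn\in A,\ E_n)\le(\epsilon+o(1))\Lambda(n)$, and letting $\epsilon\downarrow0$ gives \eqref{UB}.
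\end{example}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $A=\{\xi\in\X:\ \xi(I_l)>\mu|I_l|+x_l\ \forall l\}$. Convergence under $\dS$ implies that, along a subsequence, the masses of almost all intervals converge. Hence $A$ is open, and each $\xi\in A^-$ gives mass at least $\mu|I_l|+x_l$ to every neighborhood of $[a_l,a_l']$.

A measure \eqref{zeta} with no giants and fewer than $k$ atoms has no atom in a fixed neighborhood of some $[a_l,a_l']$. So $A$ is bounded away from all such measures. Every other configuration costs at least $\min\{k(\alpha-1),\,\alpha(1+\theta)-1\}$, and only $(k,0,0)$ and $(0,1,1)$ can attain this minimum. Apply Theorem~\ref{thm:beyond} with $\Sigma$ the set of minimizers.

For $(k,0,0)$, each window needs its own atom, so all vertices are children of $0$. This gives the first constant. For $(0,1,1)$, \eqref{omori} gives $\bar r=\bar s+\bar s^2\E W=\bar s^2$, and the constraint is $w\bar s^2\Omega_t(I_l)>x_l$ for all $l$. This gives the second constant. In both cases $A^-\setminus A$ is null. If the two costs differ, the term with the larger cost is negligible, so the stated sum is valid in all cases.
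\end{proof}

\section{Theorem Tree}\label{app:tree}

\begin{itemize}[nosep]
\item Theorem~\ref{thm:sharp}(a), (b) and Theorem~\ref{thm:beyond}
\begin{itemize}[nosep]
\item Proposition~\ref{prop:law}: Lemmas~\ref{lem:gf}(b) and~\ref{lem:tail}
\item Proposition~\ref{prop:path}: Lemmas~\ref{lem:gf}(a), \ref{lem:tail}, \ref{lem:M1} and~\ref{lem:dstar}
\item Lemma~\ref{lem:geom}: Lemmas~\ref{lem:M1} and~\ref{lem:dstar}
\end{itemize}
\item Theorem~\ref{thm:sharp}(c): proved directly in Appendix~\ref{app:nec}
\item Corollary~\ref{cor}: Theorem~\ref{thm:beyond}
\end{itemize}

\end{document}
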